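\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\vf}{\mathbf f}
\newcommand{\vF}{\mathbf F}
\newcommand{\vq}{\mathbf q}
\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vy}{\mathbf y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\title[The complex Baker--Sprind\v zuk conjectures]{A short proof of the Baker--Sprind\v zuk conjectures for complex analytic manifolds}
\author{Claude}
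\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kleinbock's theorem on the strong extremality of complex analytic submanifolds of $\C^n$. The quantitative nondivergence theorem is not used. Its place is taken by Minkowski's second theorem and a single union bound over dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction}

In 1932 K.~Mahler \cite{M1} asked how small an integer polynomial of degree at most $n$ can be, in terms of its height, at a typical real or complex number. V.~Sprind\v zuk \cite{S1} showed that the exponents given by the pigeonhole principle, $n$ and $\frac{n-1}2$ respectively, are best possible. A.~Baker \cite{B} then proposed a multiplicative refinement, and Sprind\v zuk \cite{S2} proposed replacing the powers of the variable by arbitrary analytic functions. For real analytic functions these conjectures were proved by D.~Kleinbock and G.~Margulis \cite{KM}. This note concerns the complex case.

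For $\vq\in\Z^n$ put $\Pi_+(\vq)=\prod_{i=1}^n\max(|q_i|,1)$. The \emph{multiplicative Diophantine exponent} $\omega^\times(\vy)$ of $\vy\in\C^n$ is the supremum of those $v>0$ for which
\begin{equation}\label{eq:def}
|\vy\cdot\vq+p|\le\Pi_+(\vq)^{-v/n}
\end{equation}
has infinitely many solutions $(p,\vq)\in\Z\times\Z^n$, with $\sup\varnothing=0$.

One always has $\omega^\times(\vy)\ge\frac{n-1}2$. Indeed, let $n\ge2$ and $T\in\N$. Modulo $\Z$, the numbers $\vy\cdot\vq$ with $\vq\in\{0,\dots,T\}^n$ lie in a rectangle of size $1\times O(T)$, so two of them are $O(T^{-(n-1)/2})$ apart. If $v<\frac{n-1}2$ and $T$ is large, their difference gives a solution of \eqref{eq:def}. As $T\to\infty$ we obtain either infinitely many solutions, or a nonzero one with $\vy\cdot\vq+p=0$, all of whose multiples are solutions.

A map $\vf$ from an open subset of $\C^d$ to $\C^n$ is called \emph{strongly extremal} if $\omega^\times(\vf(z))=\frac{n-1}2$ for Lebesgue almost every $z$. We give a new proof of the main result of \cite{K}:

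\begin{theorem}[Kleinbock]\label{main}
Let $\vf=(f_1,\dots,f_n)$ be a holomorphic map from a connected open set $U\subset\C^d$ to $\C^n$, and suppose that
\begin{equation}\label{eq:indep}
1,f_1,\dots,f_n\ \text{ are linearly independent over }\R.
\end{equation}
Then $\vf$ is strongly extremal.
\end{theorem}

\begin{remark}
Connectedness is implicit in \cite{K}. On a general open set, \eqref{eq:indep} has to be imposed on every component, since otherwise $\vf$ could vanish on one of them.
\end{remark}

\begin{remark}
The proof in \cite{K} rests on the quantitative nondivergence theorem of \cite{KM,BKM}, as do later results on manifolds of matrices such as \cite{ABRS,BS}; see \cite{BK} for a survey. That theorem was proved by an induction on flags of sublattices, with a Besicovitch covering at every step. N.~de Saxc\'e \cite{Sa} gave another proof, using Harder--Narasimhan filtrations and Grayson polygons. V.~Beresnevich \cite{Be} avoids nondivergence, but treats real manifolds and the ordinary, non-multiplicative, exponent.
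\end{remark}

\begin{remark}
Our simplification comes from asking for less. The Borel--Cantelli Lemma is applied to exponentially small sets, so we can afford to lose a factor equal to the number of relevant dyadic scales. With that loss no induction, filtration or covering theorem is needed. A very short lattice vector produces a sublattice whose covolume is much smaller than that of every competitor of the same rank. This sublattice remains the smallest, in the supremum norm, on a suitable dyadic cube. Hence on each cube there is only one function of each rank to estimate. The resulting Theorem~\ref{dyadic} is weaker than the estimate of \cite{KM}, but it gives Theorem~\ref{main} in full.

The rest of the argument becomes shorter as well. Covolumes are bounded below by a single block triangular minor, in place of the adapted orthonormal frames of \cite[\S3]{K}, and there is no reduction to $d=1$. Beyond basic analysis and linear algebra, the only result used without proof is Minkowski's second theorem.
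\end{remark}

\begin{remark}
Several ideas are borrowed. The passage to lattices, the notion of a good function, and conditions (i) and (ii) of Theorem~\ref{dyadic} come from \cite{KM}. The weight $\frac{n-1}{2n}$ and the use of holomorphy in \eqref{eq:rho} come from \cite{K}. That a gap in the successive minima singles out a sublattice is classical (see Mahler \cite{M2}), and the same principle underlies the filtrations used in \cite{Sa}. Estimating a set on which a single approximant has no competitor is in the spirit of the essential domains of \cite{S1}. The step that I believe to be new is the proof of Theorem~\ref{dyadic}.
\end{remark}

Section~2 contains the measure estimate and reduces Theorem~\ref{main} to three properties of covolumes. These are verified in \S3.

\section{Lattices and dyadic cubes}

We write $\|\cdot\|$ for Euclidean norms, including those on exterior powers, $|E|$ for the Lebesgue measure of a set $E$, and $\|\varphi\|_E$ for $\sup_E|\varphi|$. The notation $X\ll Y$ means $X\le cY$ for a constant $c>0$, and $X\asymp Y$ means $X\ll Y\ll X$.

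Let $\Gamma$ be a discrete subgroup of rank $k$ in a Euclidean space. For $i\le k$, the successive minimum $\lambda_i(\Gamma)$ is the least $r$ such that $\Gamma$ contains $i$ linearly independent vectors of length at most $r$. Minkowski's second theorem \cite[Chapter VIII]{C} bounds the product of the minima by $2^k\operatorname{covol}(\Gamma)/V_k$, where $V_k\ge2^k/k!$ is the volume of the unit ball in $\R^k$. Thus
\begin{equation}\label{eq:mink}
\lambda_1(\Gamma)\cdots\lambda_k(\Gamma)\le k!\,\|\vv_1\wedge\dots\wedge\vv_k\|
\quad\text{for any basis }\vv_1,\dots,\vv_k\text{ of }\Gamma.
\end{equation}

We begin by turning solutions of \eqref{eq:def} into short lattice vectors. Put
\[
N=n+1,\qquad \kappa=\frac{n-1}{2n},\qquad \vF=(1,f_1,\dots,f_n).
\]
For $\vt=(t_1,\dots,t_n)\in\Z_{\ge0}^n$ we always write $t=t_1+\dots+t_n$ and $t_0=t$. For $z\in U$ define an injective linear map $H_\vt(z):\R^N\to\C\times\R^N=\R^{N+2}$ by
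\begin{equation}\label{eq:H}
H_\vt(z)\va=\big(e^{\kappa t}\,\vF(z)\cdot\va,\ e^{-t_0}a_0,\ \dots,\ e^{-t_n}a_n\big),
\qquad \va=(a_0,\dots,a_n).
\end{equation}

\begin{lemma}\label{short}
If $\omega^\times(\vf(z))>\frac{n-1}2$, then for some $\gamma>0$ there are infinitely many $\vt\in\Z_{\ge0}^n$ with
\begin{equation}\label{eq:short}
\lambda_1\big(H_\vt(z)\Z^N\big)\le e^{-\gamma t}.
\end{equation}
\end{lemma}

\begin{proof}
For some $\eta>0$, infinitely many $\va=(p,\vq)\in\Z^N$ satisfy $|\vF(z)\cdot\va|\le\Pi^{-\kappa-\eta}$, where $\Pi=\Pi_+(\vq)$. They have $\|\va\|\ll\Pi$, so $\Pi$ is unbounded. For each of them put
\[
t_i=\big\lceil\log\big(\Pi^\beta\max(|q_i|,1)\big)\big\rceil\quad(1\le i\le n),
\qquad\text{where }\beta=\frac{\eta}{1+n\kappa}.
\]
Then $e^t\asymp\Pi^{1+n\beta}$, and
\[
e^{\kappa t}|\vF(z)\cdot\va|\ll\Pi^{n\kappa\beta-\eta}=\Pi^{-\beta},\qquad
e^{-t}|p|\ll\Pi^{-n\beta},\qquad
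e^{-t_i}|q_i|\le\Pi^{-\beta}.
\]
So any positive $\gamma<\beta/(1+n\beta)$ will do.
\end{proof}

For $1\le k\le N$ let $\cW_k$ be the set of nonzero products $\va_1\wedge\dots\wedge\va_k$ with $\va_i\in\Z^N$. A linear map $L$ on $\R^N$ sends such a product to $L\va_1\wedge\dots\wedge L\va_k$. The next lemma trades a short vector for an element of some $\cW_k$ that is both small and isolated.

\begin{lemma}\label{gap}
Let $L:\R^N\to\R^M$ be linear and injective, let $0<\eps,\rho\le1$, and suppose that $\lambda_1(L\Z^N)\le\rho(\eps/N!)^N$. Then there exist $k$ and $\vw\in\cW_k$ such that
\begin{equation}\label{eq:gap}
\|L\vw\|\le\eps\rho,\qquad\text{and}\qquad
\|L\vw\|\le\eps\|L\vw'\|\ \text{ for all }\vw'\in\cW_k\smallsetminus\R\vw.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\eps/N!$, $\lambda_i=\lambda_i(L\Z^N)$ and $\lambda_{N+1}=\infty$. Let $k$ be the least index with $\lambda_k<\theta\lambda_{k+1}$. Then $\lambda_k\le\theta^{1-k}\lambda_1\le\eps\rho\le1$. Choose linearly independent $\va_1,\dots,\va_k\in\Z^N$ with $\|L\va_i\|=\lambda_i$, and let $\vw=\va_1\wedge\dots\wedge\va_k$. Then
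\[
\|L\vw\|\le\lambda_1\cdots\lambda_k\le\eps\rho.
\]

Now let $\vw'=\va_1'\wedge\dots\wedge\va_k'\in\cW_k\smallsetminus\R\vw$, and let $\Gamma\subset L\Z^N$ be generated by the vectors $L\va_i'$. Clearly $\lambda_i(\Gamma)\ge\lambda_i$. Moreover, any $k$ independent vectors of $\Gamma$ include one outside the span of $L\va_1,\dots,L\va_k$. Since $\lambda_k<\lambda_{k+1}$, that vector has length at least $\lambda_{k+1}$. Thus $\lambda_k(\Gamma)\ge\lambda_{k+1}$, and \eqref{eq:mink} gives
\[
N!\,\|L\vw'\|\ge\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}\ge\theta^{-1}\|L\vw\|.\qedhere
\]
\end{proof}

All cubes below are closed, with sides parallel to the axes. Given a cube $B\subset\R^m$, let $\cD_j$ be the family of $2^{jm}$ equal cubes obtained by halving its sides $j$ times. For $Q\in\cD_j$ with $j\ge1$, let $\widehat Q\in\cD_{j-1}$ be the parent of $Q$. Adapting the terminology of \cite{KM}, we call a continuous function $\varphi$ \emph{$(C,\alpha)$-good on $B$} if
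\[
\big|\{x\in Q:|\varphi(x)|\le\eps\|\varphi\|_Q\}\big|\le C\eps^\alpha|Q|
\quad\text{for all cubes }Q\subset B\text{ and all }\eps>0.
\]
Here is the main step.

\begin{theorem}\label{dyadic}
Let $B\subset\R^m$ be a cube, and let $H(x):\R^N\to\R^M$ be injective linear maps depending continuously on $x\in B$. Let $C,\alpha>0$, $0<\rho\le1$ and $J\in\N$. Suppose that for every $k$ and every $\vw\in\cW_k$ the function $\varphi_\vw(x)=\|H(x)\vw\|$ has the following properties:
\begin{itemize}
\item[(i)] $\varphi_\vw$ is $(C,\alpha)$-good on $B$;
\item[(ii)] $\|\varphi_\vw\|_B\ge\rho$;
\item[(iii)] $\|\varphi_\vw\|_Q<2\varphi_\vw(x)$ whenever $x\in Q\in\cD_J$.
\end{itemize}
Then for $0<\eps\le1/2$,
\begin{equation}\label{eq:measure}
\big|\big\{x\in B:\lambda_1\big(H(x)\Z^N\big)\le\rho(\eps/N!)^N\big\}\big|
\le 2^mNJC\eps^\alpha|B|.
\end{equation}
\end{theorem}

\begin{proof}
Let $Q\in\cD_1\cup\dots\cup\cD_J$ and $1\le k\le N$. Call $\vw\in\cW_k$ \emph{minimal on $Q$} if
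\[
\|\varphi_\vw\|_Q<\|\varphi_{\vw'}\|_Q\quad\text{for all }\vw'\in\cW_k\smallsetminus\R\vw.
\]
If there is such a $\vw$, put
\[
E(Q,k)=\big\{x\in\widehat Q:\varphi_\vw(x)\le\eps\|\varphi_\vw\|_{\widehat Q}\big\};
\]
otherwise put $E(Q,k)=\varnothing$. Any two minimal elements of $\cW_k$ are proportional, so this set does not depend on the choice of $\vw$. By (i), $|E(Q,k)|\le2^mC\eps^\alpha|Q|$. The sum of these bounds over all $Q$ and $k$ is the right side of \eqref{eq:measure}. It remains to show that every $x$ in the set on the left lies in some $E(Q,k)$.

Apply Lemma~\ref{gap} to $L=H(x)$ to obtain $k$ and $\vw$. Choose cubes $B=Q_0\supset Q_1\supset\dots\supset Q_J\ni x$ with $Q_j\in\cD_j$. The inequality
\begin{equation}\label{eq:stop}
\varphi_\vw(x)\le\eps\|\varphi_\vw\|_{Q_j}
\end{equation}
holds for $j=0$, by \eqref{eq:gap} and (ii). It fails for $j=J$, by (iii). Let $Q=Q_j$ be the first cube for which it fails. For every $\vw'\in\cW_k\smallsetminus\R\vw$ we then have, by \eqref{eq:gap},
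\[
\|\varphi_\vw\|_Q<\eps^{-1}\varphi_\vw(x)\le\varphi_{\vw'}(x)\le\|\varphi_{\vw'}\|_Q.
\]
So $\vw$ is minimal on $Q$. Since \eqref{eq:stop} holds for $Q_{j-1}=\widehat Q$, we conclude that $x\in E(Q,k)$.
\end{proof}

From now on we identify $\C^d$ with $\R^{2d}$.

\begin{corollary}\label{bc}
Let $B\subset U$ be a cube. Suppose that there are $C,\alpha,\rho$ such that, for all $\vt\in\Z_{\ge0}^n$ with $t$ large enough, $H=H_\vt$ satisfies {\rm (i)--(iii)} with $J=4Nt$. Then $\omega^\times(\vf(z))=\frac{n-1}2$ for almost every $z\in B$.
\end{corollary}

\begin{proof}
Fix $\gamma>0$. For large $t$, apply Theorem~\ref{dyadic} with $\eps=N!\,(e^{-\gamma t}/\rho)^{1/N}$. It shows that the set of $z\in B$ satisfying \eqref{eq:short} has measure $\ll te^{-\alpha\gamma t/N}$. At most $(t+1)^n$ vectors $\vt$ have a given sum $t$, so these measures are summable. By the Borel--Cantelli Lemma, almost every $z\in B$ satisfies \eqref{eq:short} for only finitely many $\vt$. Taking $\gamma=1,\frac12,\frac13,\dots$ and using Lemma~\ref{short}, we get $\omega^\times(\vf(z))\le\frac{n-1}2$ almost everywhere on $B$. The opposite inequality was proved in \S1.
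\end{proof}

\section{Minors and covolume estimates}

The set $U$ is a countable union of cubes of side at most $1$. So Theorem~\ref{main} follows from Corollary~\ref{bc} and the next statement.

\begin{lemma}\label{verify}
Let $\vf$ be as in Theorem~\ref{main}. Then the hypothesis of Corollary~\ref{bc} holds for every cube $B\subset U$ of side at most $1$.
\end{lemma}

For property (i) we need a known fact about analytic functions (cf.\ \cite[\S3]{KM} and \cite[Lemma 2.5]{K}), of which we include a direct proof. Part (a) is the usual interpolation argument, as in \cite[Proposition 3.2]{KM}. Part (b) follows from it by Taylor approximation, a familiar way of extending Remez-type inequalities (cf.\ \cite{Y}).

\begin{lemma}\label{good}
{\rm (a)} Let $\ell\ge1$. A nonzero real polynomial $P$ of degree at most $\ell$ on $\R^m$ is $(C,\frac1{m\ell})$-good on every cube, with $C=C(m,\ell)$.

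{\rm (b)} Let $\mathcal E$ be a finite-dimensional space of real analytic functions $U\to\R$, where $U\subset\R^m$ is open and connected. Let $B\subset U$ be a cube of side at most $1$. Then there are $C,\alpha>0$ such that every nonzero $\varphi\in\mathcal E$ is $(C,\alpha)$-good on $B$.
\end{lemma}

\begin{proof}
(a) After rescaling, we may assume that $Q=[0,1]^m$ and $\|P\|_Q=1$. We must bound the measure $\mu$ of $E=\{x\in Q:|P(x)|\le\eps\}$. If $m=1$ and $\mu>0$, choose successively $\ell+1$ points of $E$ at mutual distances at least $\mu/(3\ell)$. Lagrange interpolation at these points gives $1\le(\ell+1)(3\ell/\mu)^\ell\eps$, that is, $\mu\ll\eps^{1/\ell}$.

For general $m$, take $y\in Q$ with $|P(y)|=1$, and put $P_i(x)=P(x_1,\dots,x_i,y_{i+1},\dots,y_m)$ for $0\le i\le m$. For $x\in E$, the least $i\ge1$ with $|P_i(x)|\le\eps^{i/m}$ satisfies
\[
P_{i-1}(x)\ne0\qquad\text{and}\qquad|P_i(x)|\le\eps^{1/m}|P_{i-1}(x)|.
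\]
Here $P_{i-1}(x)$ is the value at $y_i$ of the one-variable polynomial $x_i\mapsto P_i(x)$. By the case $m=1$ and Fubini's theorem, for each $i$ these two conditions define a set of measure $\ll\eps^{1/(m\ell)}$.

(b) By the identity theorem, $\|\cdot\|_B$ is a norm on $\mathcal E$, and a nonzero element of $\mathcal E$ cannot vanish to infinite order at any point. We may assume that $\|\varphi\|_B=1$. The set of pairs $(\varphi,y)$ with $\|\varphi\|_B=1$ and $y\in B$ is compact. Hence there is $\ell\ge1$ such that, uniformly over these pairs,
\begin{equation}\label{eq:jet}
\max_{|\nu|\le\ell}|\partial^\nu\varphi(y)|\gg1
\qquad\text{and}\qquad
\max_{|\nu|=\ell+1}|\partial^\nu\varphi(y)|\ll1.
\end{equation}

Let $Q\subset B$ be a cube of side $r$. It suffices to treat $\eps\le1$. Put $s=\lfloor\eps^{-1/(\ell+1)}\rfloor$, and cut $Q$ into $s^m$ cubes of side $h=r/s\le1/s$. Let $R$ be one of them, let $y$ be its center, and let $P$ be the Taylor polynomial of $\varphi$ of order $\ell$ at $y$. All norms on the polynomials of degree at most $\ell$ are equivalent, so rescaling gives $\|P\|_R\asymp\max_{|\nu|\le\ell}h^{|\nu|}|\partial^\nu\varphi(y)|$. Consequently $\|P\|_Q\ll s^\ell\|P\|_R$ and, by \eqref{eq:jet}, $\|P\|_R\gg h^\ell$. Taylor's formula now yields
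\[
\|\varphi\|_Q\ll\|P\|_Q+r^{\ell+1}\ll s^\ell\|P\|_R,
\qquad
\|\varphi-P\|_R\ll h^{\ell+1}\ll s^{-1}\|P\|_R.
\]
Since $\eps\le s^{-\ell-1}$, every $x\in R$ with $|\varphi(x)|\le\eps\|\varphi\|_Q$ satisfies $|P(x)|\ll s^{-1}\|P\|_R$. By (a), these $x$ form a set of measure $\ll s^{-1/(m\ell)}|R|$. Summing over $R$ proves (b) with $\alpha=1/(m\ell(\ell+1))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{verify}]
Let $\vw\in\cW_k$ and $\varphi_\vw(z)=\|H_\vt(z)\vw\|$. All constants below depend only on $\vf$ and $B$. We view $H_\vt(z)$ as a real matrix. Its first two rows are $e^{\kappa t}\operatorname{Re}\vF(z)$ and $e^{\kappa t}\operatorname{Im}\vF(z)$. The remaining rows, which we index by $0,\dots,n$, form the matrix $\operatorname{diag}(e^{-t_0},\dots,e^{-t_n})$.

\smallskip
\emph{Property} (i). Only two rows depend on $z$. Hence the positive function $\varphi_\vw^2$ is a polynomial of degree at most $4$ in the functions $\operatorname{Re}f_i$ and $\operatorname{Im}f_i$. Such polynomials form a finite-dimensional space of real analytic functions on $U$, independent of $\vt$ and $\vw$. Apply Lemma~\ref{good}(b) to this space, and note that $\varphi_\vw$ is $(C,2\alpha)$-good whenever $\varphi_\vw^2$ is $(C,\alpha)$-good.

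\smallskip
\emph{Property} (ii). For $\vu,\vv\in\R^N$ consider the function $D(\vu,\vv)=\operatorname{Im}\big(\overline{(\vF\cdot\vu)}\,(\vF\cdot\vv)\big)$ on $U$. We claim that for some $0<\rho\le1$ and all $\vu,\vv$,
\begin{equation}\label{eq:rho}
\|\vF\cdot\vu\|_B\ge\rho\|\vu\|
\qquad\text{and}\qquad
\|D(\vu,\vv)\|_B\ge\rho\|\vu\wedge\vv\|.
\end{equation}
As $D$ is bilinear and alternating, it suffices to consider orthonormal pairs $\vu,\vv$. By compactness, we need only check that the left sides are then nonzero. For the first, this follows from \eqref{eq:indep} and the identity theorem. If the second were zero, then on a small ball in $B$ where $\vF\cdot\vu\ne0$, the holomorphic function $(\vF\cdot\vv)/(\vF\cdot\vu)$ would be real-valued, hence a real constant $c$. Then $\vF\cdot(\vv-c\vu)$ would vanish on $U$, contrary to \eqref{eq:indep}. This proves \eqref{eq:rho}.

The first inequality in \eqref{eq:rho} gives (ii) for $k=1$. Let $k\ge2$, and choose a $k$-element set $I\subset\{0,\dots,n\}$ for which the coordinate $w_I$ of $\vw$ is nonzero. It is an integer, so $|w_I|\ge1$. The subspace represented by $\vw$ projects isomorphically onto $\R^I$. Let $(\vv_s)_{s\in I}$ be its basis that projects to the standard one, so that
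\[
\vw=w_I\bigwedge_{s\in I}\vv_s.
\]
Fix $l\in\{1,\dots,n\}$ with $t_l\ge t/n$. Choose distinct $i,j\in I$ so that $S=I\smallsetminus\{i,j\}$ contains neither $0$ nor $l$. Then
\[
\sum_{s\in S}t_s\le t-\frac tn=2\kappa t.
\]
In the matrix with columns $H_\vt(z)\vv_s$, $s\in I$, take the minor formed by the first two rows and the rows indexed by $S$. The latter rows vanish in columns $i,j$ and form the matrix $\operatorname{diag}(e^{-t_s})_{s\in S}$ in the other columns. So the minor is block triangular, and
\[
\varphi_\vw(z)\ge|w_I|\,e^{2\kappa t-\sum_{s\in S}t_s}\,|D(\vv_i,\vv_j)(z)|\ge|D(\vv_i,\vv_j)(z)|.
\]
The $\{i,j\}$-coordinate of $\vv_i\wedge\vv_j$ is $\pm1$, so \eqref{eq:rho} gives $\|\varphi_\vw\|_B\ge\rho$.

\smallskip
\emph{Property} (iii). The diagonal rows alone show that $\varphi_\vw\ge e^{-Nt}\|\vw\|$, since every $t_s$ is at most $t$. The entries of $H_\vt$ and their first derivatives are $O(e^t)$ on $B$, so $\varphi_\vw$ is Lipschitz on $B$ with constant $\ll e^{Nt}\|\vw\|$. If $J=4Nt$ and $z,z'\in Q\in\cD_J$, it follows that
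\[
\left|\frac{\varphi_\vw(z')}{\varphi_\vw(z)}-1\right|\ll2^{-J}e^{2Nt}=(e^2/16)^{Nt}.
\]
For large $t$ the left side is therefore less than $1$, uniformly in $\vw$, $Q$, $z$ and $z'$. This proves (iii), and with it Lemma~\ref{verify} and Theorem~\ref{main}.
\end{proof}

\end{document}
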